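\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\tF}{\widetilde F}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\bL}{\overline L}
\newcommand{\id}{\mathrm{id}}

\title{When do random Fibonacci sequences grow, and when do they decay?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the non-linear recurrence $\tF_{n+2}=|\lambda\tF_{n+1}\pm\tF_n|$, with independent signs equal to $+$ with probability $p$. For $\lambda<2$ and $p\ne1/2$, its almost-sure exponent was known only when $\lambda=2\cos(\pi/k)$. We prove that the exponent exists and is given by $\int\log Q\,d\nu(Q)$ for every $\lambda$, every $p$ and almost all initial values. All initial values are covered when $\lambda$ is algebraic but not an algebraic integer, and also when the exponent is nonzero and $\lambda$ avoids a set of Hausdorff dimension zero.

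The values $2\cos(\pi/k)$ turn out to be atypical. For every other $\lambda<2$, the sequence decays exponentially when $p$ is small. When $\lambda$ is small, the exponent is not a monotone function of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda>0$, and let $\tF_1,\tF_2$ be nonnegative numbers, not both zero. The subject of this article is the \emph{non-linear random Fibonacci sequence}
\begin{equation}\label{rec}
\tF_{n+2}=|\lambda\tF_{n+1}\pm\tF_n|\qquad(n\ge1),
\end{equation}
in which the signs are independent and $+$ has probability $p$. Without the absolute value, Furstenberg's theory of i.i.d.\ matrix products provides an exponent for every $\lambda$ (see \cite[Chapter II]{BL}). It also applies to \eqref{rec} when $p=1/2$, as in the work of Viswanath \cite{V}. For other values of $p$ it does not, because the law of the next matrix depends on the current terms.

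Janvresse, Rittaud and de la Rue \cite{JRR1} solved the case $\lambda=\tF_1=\tF_2=1$. The exponent is zero for $p\le1/3$. For $p>1/3$ it is positive, increases with $p$, and is the integral of the logarithm against an explicit measure. In \cite{JRR2} they treated $\lambda\ge2$, where the absolute value plays essentially no role, and the Hecke values $\lambda_k:=2\cos(\pi/k)$, $k\ge3$. For the latter they obtained a positive exponent when $p>1/k$, and a bounded subsequence when $p\le1/k$. Their reduction of paths rests on a matrix identity which is special to $\lambda_k$, and they left the other multipliers open. We know of no later result on the almost-sure exponent for these multipliers.

Since $\lambda\ge2$ is covered by \cite{JRR2} and $p=1$ is deterministic, we assume throughout that
$$0<\lambda<2,\qquad 0<p<1 .$$

\subsection{Results}

The quotients $\tF_{n+1}/\tF_n$ form a Markov chain on $[0,\infty]$, with transitions $Q\mapsto|\lambda\pm1/Q|$. We call its invariant probability measures \emph{stationary}. As $\tF_n$ may vanish infinitely often, we measure growth by $M_n:=\max(\tF_n,\tF_{n+1})$. Likewise, $\int\log Q\,d\nu$ denotes the limit as $A\to\infty$ of the integral of $\max(-A,\min(A,\log Q))$.

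\begin{theo}\label{main}
For every $\lambda$ and $p$ there is a stationary measure $\nu_{p,\lambda}$ such that, for Lebesgue-almost every value of $\tF_2/\tF_1$,
\begin{equation}\label{limit}
\frac1n\log M_n\xrightarrow[n\to\infty]{}\tg_{p,\lambda}=\int_{[0,\infty]}\log Q\,d\nu_{p,\lambda}(Q)\quad\text{a.s.}
\end{equation}
\begin{itemize}
\item {\bf Growth:} If $\tg_{p,\lambda}>0$, there is no other stationary measure, and \eqref{limit} holds for all initial values.
\item {\bf Critical case:} If $\tg_{p,\lambda}=0$, then $\limsup\frac1n\log M_n\le0$ a.s.\ for all initial values.
\item {\bf Decay:} If $\tg_{p,\lambda}<0$, then $\nu_{p,\lambda}$ is equivalent to Lebesgue measure, and there is $c>0$ such that $\limsup\frac1n\log M_n\le-c$ a.s.\ for all initial values.
\end{itemize}
\end{theo}

The words ``almost every'' cannot always be removed (Remark~\ref{hecke}). The next theorem removes them for most multipliers. It applies, for instance, to $\tF_1=\tF_2=1$ and every rational $\lambda\neq1$.

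\begin{theo}\label{all}
There is a set $\mathscr E\subset\,]0,2[$ of Hausdorff dimension zero, independent of $p$, such that \eqref{limit} holds for all initial values in each of the following cases.
\begin{itemize}
\item {\bf Algebraic case:} $\lambda$ is algebraic but is not an algebraic integer, and $p$ is arbitrary. Here $M_n$ can be replaced by $\tF_n$, and the integral converges absolutely.
\item {\bf Generic case:} $\lambda\notin\mathscr E$ and $\tg_{p,\lambda}\ne0$.
\end{itemize}
In both cases, the stationary measure is unique if $\tg_{p,\lambda}\neq0$.
\end{theo}

The last theorem shows that the picture found in \cite{JRR1,JRR2}, an exponent which vanishes up to a threshold and then increases, is special to the Hecke values.

\begin{theo}\label{sign}
The function $p\mapsto\tg_{p,\lambda}$ is continuous, and it is positive for $p\ge1/2$.
\begin{itemize}
\item If $\lambda=\lambda_k$, it vanishes for $p\le1/k$.
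\item If $\lambda$ is not a Hecke value, it is negative for all small enough $p$.
\item If $\lambda$ is small enough, it is negative at $p=1/2-4\lambda$, and it is not monotone.
\end{itemize}
\end{theo}

We replace the reduction of paths by the ergodic theory of the random interval map acting on quotients. Transitions governed by the sign of a Lyapunov exponent have been studied for other random non-invertible maps in \cite{HK,GHL}. The contracting regime, which here corresponds to growth, is well understood (see \cite{BM}), and most of our work concerns the two other regimes.

Several ideas come from elsewhere. Section~\ref{S3} adapts Ledrappier's entropy criterion for absolute continuity \cite{L} and the classical entropy inequality for Lebesgue-typical orbits (see \cite{Kel}). It also uses a time-reversal identity similar to Molchan's \cite{Mo}. The proof of Lemma~\ref{drift} is a drift argument in the spirit of \cite{BQ,BRH}, with a conclusion as in \cite{KS}. The construction of $\mathscr E$ from super-exponentially close words and transversality follows Hochman's strategy for self-similar measures \cite{H}.

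\section{The Markov chain of quotients}\label{S2}

The letters $c,C$ denote positive constants, which may depend on $p$ and $\lambda$ and may change from line to line.

\subsection{Coding of paths}\label{coding}

We identify the projective line with $\TT:=\RR/\pi\mathbb Z$. The point $x$ is the direction of the row vector $e(x):=(\cos x,\sin x)$, and its quotient is $Q=\tan x$. Let $x_n\in X:=[0,\pi/2]$ be the direction of $(\tF_{n+1},\tF_{n+2})$, and let $\omega_n$ be the sign used to compute $\tF_{n+2}$. Then $x_n=f_{\omega_n}(x_{n-1})$ for two continuous maps $f_\pm:X\to X$. We write $P^n(x,\cdot)$ for the law of $x_n$ when $x_0=x$.

The $n$-th step is the right multiplication by one of the matrices
$$
R:=\begin{pmatrix}0&1\\1&\lambda\end{pmatrix},\qquad
L:=\begin{pmatrix}0&-1\\1&\lambda\end{pmatrix},\qquad
\bL:=\begin{pmatrix}0&1\\1&-\lambda\end{pmatrix},
$$
which we call the \emph{letter} $s_n$. The sign $+$ gives $R$ on $X_R:=X$. The sign $-$ gives $L$ on $X_L:=\{\lambda Q\ge1\}$ and $\bL$ on $X_{\bL}:=X\setminus X_L$. We abbreviate $s_i\dots s_j$ to $s_i^j$.

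A word $w$ is identified with the product of its letters. We denote by $g_w$ its action on $\TT$, and by $p_w$ the probability of its signs. Let $C_w\subset X$ be the interval of starting points from which these signs produce $w$, and let $J_w$ be the closure of $g_w(C_w)$. For given signs, the intervals $C_w$ partition $X$. Since $\det w=\pm1$,
\begin{equation}\label{mobius}
|g_w'(x)|=\|e(x)w\|^{-2},\qquad \sin^2\bigl(g_w(x)-g_w(z)\bigr)=g_w'(x)\,g_w'(z)\sin^2(x-z).
\end{equation}
Set $D_n:=|g'_{s_1^n}(x_0)|$, $D_0:=1$ and $\Sigma_n:=D_0+\dots+D_n$. By \eqref{mobius},
\begin{equation}\label{MD}
\log M_{n+1}=-\tfrac12\log D_n+O(1).
\end{equation}
Note that $\log|f_\pm'(x)|=-\log\bigl(\sin^2x+(\lambda\sin x\pm\cos x)^2\bigr)$ is smooth, although $f_-$ has a fold.

We have $g_{\bL}=-g_L$ and $g_R(x)=g_L(-x)$. Hence $g_{s_1^n}=\pm g_v$, identically in $x$ and $\lambda$, where the \emph{linear word} $v\in\{R,L\}^n$ is obtained by reading $\bL$ as $L$ and exchanging $R$ and $L$ at each position which follows an $\bL$. For fixed $x_0$, sign sequences and linear words are in bijection. So each linear word has probability between $\min(p,1-p)^n$ and $\max(p,1-p)^n$.

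\begin{lemma}\label{distortion}
There is $c_0\in\,]0,1/2]$ with the following property. If $(z_k)$ is an orbit driven by the same signs as $(x_k)$ and $|z_0-x_0|\le c_0/\Sigma_n$, then for $k\le n$
$$|z_k-x_k|\le2D_k|z_0-x_0|,\qquad D_k/2\le D_k(z_0)\le2D_k .$$
The same holds for two orbits in $\TT$ under a given sequence of maps $g_s^{\pm1}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant for the logarithms of all the absolute derivatives, and choose $c_0$ with $e^{2\Lambda c_0}\le2$. The distances $\delta_k:=|z_k-x_k|$ satisfy $\delta_{k+1}\le e^{\Lambda\delta_k}\delta_kD_{k+1}/D_k$. By induction, $\delta_k\le2D_k\delta_0$ and $\delta_0+\dots+\delta_k\le2c_0$. The last inequality gives the bound on $D_k(z_0)$.
\end{proof}

\begin{lemma}\label{minimal}
Let $I\subset X$ be a nonempty open interval. Every point of $X$ is sent into $I$ by some sequence of signs. Moreover, there is $N$ such that every point of $X$ can be reached from $I$ in at most $N$ steps.
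\end{lemma}

\begin{proof}
We use the coordinate $Q\in\RR\cup\{\infty\}$. Let $\Gamma$ be the closure of the semigroup generated by $g_R$ and $g_L$. As $\lambda<2$, $g_L$ is conjugate to a rotation, so $g_L^{-1}\in\Gamma$. Thus $\Gamma$ contains the reflections $g_L^{-1}\circ g_R:Q\mapsto-Q$ and $g_R\circ g_L^{-1}:Q\mapsto2\lambda-Q$, and it is a group.

A nonempty closed $\Gamma$-invariant set contains $\infty$, hence $0$ and $\lambda$, hence $\lambda\mathbb Z$. Suppose it has a gap. Using the reflections, move this gap to $]a,b[\,\subset\,]0,\lambda[$. Its images by $g_L$ and $g_L^{-1}$ are gaps, longer by the factors $1/(ab)$ and $1/((\lambda-a)(\lambda-b))$. One of these factors is at least $4/\lambda^2>1$. Iterating, we get a gap longer than $\lambda$, which is absurd.

So the maps $g_v$, $v$ linear, have dense orbits in $\TT$, and so do their inverses. By compactness, finitely many $g_v(I)$ cover $\TT$. Both claims follow, since every linear word can be realized from every starting point.
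\end{proof}

\subsection{Stationary measures}

For a stationary measure $\nu$ on $X$, set
$$\chi(\nu):=\int\bigl(p\log|f_+'|+(1-p)\log|f_-'|\bigr)\,d\nu .$$
Let $\chi_-$ and $\chi_+$ be the minimum and the maximum of $\chi$. They are attained at extremal stationary measures. We call these \emph{ergodic}: they are the $\nu$ for which $\nu\otimes\PP$ is ergodic under $(x,\omega)\mapsto(f_{\omega_1}(x),(\omega_{j+1})_{j\geq1})$, see \cite{Ki}.

Breiman's theorem \cite{Br} states that, for a Feller chain on a compact metric space with any starting point, all limit points of the empirical measures are a.s.\ stationary. Apply it to the chains $(x_k,\omega_{k+1},\dots,\omega_{k+r})$, $r\geq1$. Almost surely, every limit point of the empirical measures of $(x_k,(\omega_{k+j})_{j\ge1})$ has the form $\nu\otimes\PP$ with $\nu$ stationary. In particular, for every $x_0$,
\begin{equation}\label{breiman}
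\chi_-\le\liminf\tfrac1n\log D_n\le\limsup\tfrac1n\log D_n\le\chi_+\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{integral}
Every stationary measure satisfies $\int\log Q\,d\nu=-\chi(\nu)/2$.
\end{lemma}

\begin{proof}
Let $x_0$ have law $\nu$ and put $Q_n:=\tan x_n$. A change of norm adds a bounded coboundary, so $-\chi(\nu)/2=\EE\log(M_2/M_1)$. The bounded variable $\log(M_2/M_1)$ equals $\log^+Q_1-\log^-Q_0$ if $Q_0>0$. It equals $0$ if $Q_0=0$, in which case $Q_1=\infty$. It is therefore the bounded limit of $\min(A,\log^+Q_1)-\min(A,\log^-Q_0)$ as $A\to\infty$. Take expectations.
\end{proof}

\begin{prop}\label{contract}
If $\chi_-<0$, there is only one stationary measure.
\end{prop}

\begin{proof}
Let $\nu$ be ergodic with $\chi(\nu)<0$. Choose $x_0$ such that a.s.\ $\Sigma_\infty<\infty$ and $(x_n)$ is equidistributed for $\nu$. By Lemma~\ref{distortion}, there are an open interval $I$ and an event of positive probability on which all orbits starting in $I$ are equidistributed for $\nu$. By Lemma~\ref{minimal}, every ergodic stationary measure charges $I$. It equals $\nu$ by the ergodic theorem.
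\end{proof}

\section{The Lyapunov exponent}\label{S3}

\subsection{Distribution of the quotient given the past letters}

Let $\nu$ be an ergodic stationary measure. We extend $(x_n,\omega_n,s_n)$ to a stationary process indexed by $\mathbb Z$, in which $x_0$ has law $\nu$. Let $H(p)$ be the entropy of one sign, and let $h(\nu)$ be the entropy of the process $(s_n)$ minus $H(p)$. Thus $H(s_1^n\mid\omega_1,\dots,\omega_n)=nh(\nu)+o(n)$.

Let $\mu_n$ be the law of $x_n$ given $(s_k)_{k\le n}$. It is carried by the compact interval $J_n:=\bigcap_{k\le n}J_{s_k^n}$, and
\begin{equation}\label{J}
J_1=g_{s_1}\bigl(J_0\cap\overline{X_{s_1}}\bigr).
\end{equation}
The probability of $s_1^n=w$ is $p_w\nu(C_w)$, and given the past letters it is $p_w\mu_0(C_w)$. Hence $\mu_0(C_{s_1^n})=\prod_{k=1}^n\mu_{k-1}(X_{s_k})$ and $h(\nu)=-\EE\log\mu_0(X_{s_1})$. The Shannon--McMillan--Breiman theorem and the ergodic theorem give
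\begin{equation}\label{smb}
\nu(C_{s_1^n})=e^{-nh(\nu)+o(n)},\qquad\mu_0(C_{s_1^n})=e^{-nh(\nu)+o(n)}\quad\text{a.s.}
\end{equation}

\begin{prop}\label{leaves}
Assume $h(\nu)>0$. Then the following hold almost surely.
\begin{enumerate}
\item The measures $\nu$ and $\mu_0$ have no atom, and the length $|C_{s_1^n}|$ tends to $0$.
\item $h(\nu)\le\chi(\nu)$.
\item There is a point $y_0\in\TT\setminus J_0$, which is a function of $(s_k)_{k\le0}$, whose shifts satisfy $y_n=g_{s_n}(y_{n-1})$.
\item If $h(\nu)=\chi(\nu)$, then $\mu_0$ is proportional to $dz/\sin^2(z-y_0)$ on $J_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{smb}, the interval $\bigcap_nC_{s_1^n}$, which contains $x_0$, is a.s.\ null for $\nu$ and for $\mu_0$. So there is no atom. For given signs, only countably many of these intervals have positive length, so $x_0$ a.s.\ belongs to none of them.

(2) By (1), $x_0$ is interior to $J_0$. So for some $\delta\in\,]0,c_0]$, a.s.\ the distance from $x_n$ to $\partial J_n$ exceeds $2\delta$ infinitely often. At such a time, Lemma~\ref{distortion} shows that $g_{s_1^n}$ maps the $\delta/\Sigma_n$-neighbourhood of $x_0$ into the interior of $J_{s_1^n}$, whence $|C_{s_1^n}|\ge\delta/\Sigma_n$. On the other hand, the event $\nu(C_{s_1^n})\le|C_{s_1^n}|/n^2$ has probability at most $\pi/(2n^2)$, so it occurs finitely often. By \eqref{smb}, $\limsup\frac1n\log\Sigma_n\ge h(\nu)>0$, and (2) follows.

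(3) By \eqref{mobius}, the Lyapunov exponents of the matrices $s_1^n$ are $\pm\chi(\nu)/2$, and $x_0$ is the Oseledets direction of the negative one. Let $y_0\ne x_0$ be that of the positive one. It depends only on the past letters, it is equivariant, and $\EE\log|g'_{s_1}(y_0)|=-\chi(\nu)$. By \eqref{J}, $y_1\in J_1$ implies $y_0\in J_0$. By stationarity these two events coincide a.s. So $y_0\in J_0$ would give $y_n\in J_n$, hence $y_0\in\overline{C_{s_1^n}}$, for all $n$. This forces $y_0=x_0$, which is excluded.

(4) Let $Z_n\in\,]0,\infty[$ be the mass of $dz/\sin^2(z-y_n)$ on $J_n$, and let $m_n$ be the normalized measure. By \eqref{mobius} and \eqref{J}, $g_{s_1}$ sends $m_0(\,\cdot\mid X_{s_1})$ to $m_1$, and
$$m_0(X_{s_1})=|g_{s_1}'(y_0)|\,Z_1/Z_0 .$$
The variable $\log(Z_1/Z_0)$ is thus bounded above. Its Birkhoff averages tend to $0$ in probability, so its mean is $0$. Therefore
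$$\chi(\nu)-h(\nu)=\EE\log\frac{\mu_0(X_{s_1})}{m_0(X_{s_1})},$$
which is an average of relative entropies. If it vanishes, then $\mu_0(X_{s_1})=m_0(X_{s_1})$ a.s. Taking products, $\mu_0(C_{s_1^n})=m_0(C_{s_1^n})$ a.s. So $\mu_0$ and $m_0$ agree on all $C_w$ charged by $\mu_0$, hence on all $C_w$, and they are equal by (1).
\end{proof}

\subsection{From absolute continuity to decay}

\begin{prop}\label{mane}
Suppose that an ergodic stationary measure $\nu_*$ satisfies $h(\nu_*)=\chi(\nu_*)>0$. Then $\nu_*$ is equivalent to Lebesgue measure, so there is at most one such measure. Moreover, $\chi_->0$.
\end{prop}

\begin{proof}
By Proposition~\ref{leaves}, $\nu_*=\EE\mu_0$ is absolutely continuous. For $k>0$, let $D_{-k}$ be the absolute derivative at $x_0$ of the inverse of $g_{s_{1-k}^0}$. The sequence $U_n:=\sum_{k\le n}D_k/D_n$ is stationary and finite.

Given the past letters, $U_0$ is a function of $x_0$. By Lemma~\ref{distortion}, this function is bounded near any point where it is finite. Using Proposition~\ref{leaves}(4), we find a deterministic open interval $I$ and constants $A,c$ such that
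\begin{equation}\label{minor}
\PP(U_0\le A,\ x_0\in dz)\ge c\,dz
\end{equation}
on $I$. Since $U_{n+1}\le1+CU_n$, stationarity and Lemma~\ref{minimal} extend \eqref{minor} to all of $X$, with other constants. In particular, $\nu_*$ is equivalent to Lebesgue measure.

Let $\tau_b:=\inf\{n\geq0:D_n\ge b\}$. At each time $n\geq1$ when $U_n\le A$, the sum $\sum_{k\le n}D_k$ is multiplied by at least $1+1/A$, and it is at most $AD_n$. So $\tau_4$ is at most the $j$-th such time, as soon as $(1+1/A)^j\ge4A$. Kac's lemma gives $\EE[\tau_4;U_0\le A]\le j$, and \eqref{minor} yields
$$\int_X\EE_z[\tau_4]\,dz<\infty .$$

Now let $x_0=x$ be arbitrary. If $\tau_2>n$, then by Lemma~\ref{distortion} we have $\tau_4>n$ for the same signs and all starting points within $c_0/\Sigma_n$ of $x$. Hence
$$\EE_x\sum_{n<\tau_2}\frac1{\Sigma_n}\le B:=\frac1{c_0}\int_X\EE_z[\tau_4]\,dz .$$
Restart the chain at $\tau_2$, and repeat. At the $i$-th restart we have $D_n\ge2^i$, so the Markov property gives $\EE_x\sum_{n\ge0}1/\Sigma_n\le2B$.

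Integrate this bound against any ergodic stationary measure $\nu$, and shift the $n$-th term by $n$ steps. For the stationary process associated with $\nu$, we get
$$\EE\sum_{n\ge0}\frac{D_{-n}}{D_0+D_{-1}+\dots+D_{-n}}\le2B .$$
By the Abel--Dini theorem, $\sum_nD_{-n}<\infty$ a.s. So the ergodic sums $-\log D_{-n}$ tend to $+\infty$ a.s. This is only possible if their mean increment $\chi(\nu)$ is positive \cite{Kes}.
\end{proof}

\subsection{Existence of the exponent}

Set $\chi_*:=\chi(\nu_*)$ if a measure $\nu_*$ as in Proposition~\ref{mane} exists, and $\chi_*:=\chi_-$ otherwise.

The letters are not continuous functions of $x_0$, so we enlarge the space. Let $\Omega$ be the compact set of pairs $(x,(s_n)_{n\ge1})$ such that $x\in\overline{C_{s_1^n}}$ for all $n$. It carries the continuous map $(x,s)\mapsto(g_{s_1}(x),(s_{n+1})_{n\geq1})$. A \emph{lift} of a stationary measure $\nu$ is an invariant probability measure $m$ on $\Omega$ under which $x$ and the signs have law $\nu\otimes\PP$. We denote by $h(m)$ the entropy of the letters under $m$, minus $H(p)$.

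\begin{lemma}\label{lift}
If $\nu$ has a lift with $h(m)\ge\chi(\nu)$, then $\chi(\nu)=\chi_*$. If moreover $\nu_*$ does not exist, then $\chi_*\le0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{contract}, we may assume $\chi_-\ge0$. Almost every ergodic component $m'$ of $m$ is a lift of an ergodic $\nu'$. If $\nu'$ has no atom, its lift is unique, and $h(m')=h(\nu')\le\chi(\nu')$ by Proposition~\ref{leaves}. Suppose that $\nu'$ has an atom $x$. For given signs, at most three intervals $\overline{C_w}$ contain $x$. So $e^{nH(p)+o(n)}$ words of length $n$ carry a mass bounded away from $0$, and the Shannon--McMillan--Breiman theorem gives $h(m')=0\le\chi(\nu')$.

Both $h(m)$ and $\chi(\nu)$ are integrals over the ergodic components. Thus $h(m')=\chi(\nu')$ for almost every component, which means that $\chi(\nu')=0$ or $\nu'=\nu_*$. If $\nu_*$ exists, the first possibility is excluded by Proposition~\ref{mane}. Otherwise $\chi(\nu)=0=\chi_-$.
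\end{proof}

\begin{lemma}\label{typical}
For Lebesgue-almost every $x_0$, almost surely, every limit point $m$ of the empirical measures in $\Omega$ is a lift of a stationary measure $\nu$ with $h(m)\ge\chi(\nu)$.
\end{lemma}

\begin{proof}
By Breiman's theorem, $m$ is a lift. Let $\Pi$ be the law of a Markov chain of finite order $r$ on the three letters, with positive rational transition probabilities and uniform initial block. Then
$$\int_X\EE_x\biggl[\frac{\Pi(s_1^n)\,D_n}{p_{s_1^n}}\biggr]dx=\sum_{|w|=n}\Pi(w)\,|J_w|\le\frac\pi2 .$$
By the Borel--Cantelli lemma, for almost all $(x_0,\omega)$ and each of the countably many $\Pi$, the quantity in brackets is eventually at most $n^2$. Take logarithms, divide by $n$ and pass to the limit:
$$\chi(\nu)+H(p)\le-\int\log\Pi(s_{r+1}\mid s_1^r)\,dm .$$
The infimum of the right-hand side over $r$ and $\Pi$ is the entropy of the letters.
\end{proof}

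\begin{proof}[Proof of Theorem~\ref{main}]
By the two lemmas, $\frac1n\log D_n\to\chi_*$ a.s.\ for almost every $x_0$. Let $\nu_{p,\lambda}$ be $\nu_*$ if it exists, and a stationary measure with exponent $\chi_-$ otherwise. Then \eqref{MD} and Lemma~\ref{integral} give \eqref{limit}, with $\tg_{p,\lambda}=-\chi_*/2$. Moreover, $\chi_*>0$ exactly when $\nu_*$ exists, and $\chi_*$ always has the same sign as $\chi_-$. The three cases now follow from \eqref{breiman} and Propositions~\ref{contract} and~\ref{mane}.
\end{proof}

\section{Arbitrary initial values}\label{S4}

In view of \eqref{breiman}, we want to prove that $\chi_-=\chi_+$. The obstacle is the possible existence of singular stationary measures with positive exponent. Such measures do occur for some non-invertible systems which expand on average \cite{GK}.

\subsection{Singular measures and clusters of paths}

We say that an ergodic stationary measure \emph{clusters} if the associated process satisfies, for all $K,\varepsilon>0$,
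$$\PP\Bigl(P^n\bigl(x_0,[x_n-e^{-Kn},x_n+e^{-Kn}]\bigr)\ge e^{-\varepsilon n}\Bigr)\xrightarrow[n\to\infty]{}1 .$$

\begin{prop}\label{cluster}
Suppose that no ergodic stationary measure with positive exponent clusters. Then $\chi_-=\chi_+$, and the stationary measure is unique unless $\chi_-=0$.
\end{prop}

The main step is the following lemma, whose proof we postpone.

\begin{lemma}\label{drift}
If $\nu$ is ergodic and singular with respect to Lebesgue measure, then for every integer $N\geq1$
$$H\bigl(s_{n+1}^{n+Nn}\bigm|x_0,(\omega_j)_{j>n}\bigr)=o(n).$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{cluster}]
Let $\nu$ be ergodic with $\chi(\nu)>0$, and suppose it is singular. Fix $K,\varepsilon$, and choose $N$ with $N\chi(\nu)>2K$. Put $W:=s_{n+1}^{n+Nn}$. The event $E:=\{|g_W'(x_n)|\ge e^{2Kn}\}$ has probability tending to $1$.

Condition on $x_0$ and $(\omega_j)_{j>n}$, so that $x_n$ has law $P^n(x_0,\cdot)$. By Lemma~\ref{drift} and Markov's inequality, the following hold with probability tending to $1$: $E$ occurs, the observed value of $W$ has conditional probability at least $2e^{-\varepsilon n}$, and $E$ has conditional probability at least $1/2$ given this value. By \eqref{mobius}, two points of $X$ where $|g_W'|\ge e^{2Kn}$ are within $e^{-Kn}$ of each other when $n$ is large. So $\nu$ clusters, contrary to the hypothesis.

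Hence $\nu$ is not singular, and its typical points have positive Lebesgue measure. It follows that $\chi_*=\chi(\nu)>0$, so $\nu_*$ exists and $\nu=\nu_*$. If $\chi_+>0$, Proposition~\ref{mane} then gives $\chi_->0$, and every ergodic stationary measure equals $\nu_*$. If $\chi_+\le0$, either $\chi_-=\chi_+=0$ or Proposition~\ref{contract} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{drift}]
Suppose that the entropy is at least $cn$ for infinitely many $n$, and consider only these $n$. As it is at most $Nnh(\nu)+o(n)$, we have $h(\nu)>0$, and Proposition~\ref{leaves} applies.

{\bf Step 1}: Two paths which separate late. Let $\Delta$ be the pair formed by the sign of $g'_{s_1^n}(x_0)$ and the integer $\lfloor n\log D_n\rfloor$. It takes $O(n^2)$ values. Let $\mathscr G_k$ be generated by the whole process up to time $0$, the signs $(\omega_j)_{j>n}$, the pair $\Delta$ and the word $s_{n+1}^{n+k}$. By the Markov property and the chain rule,
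$$\sum_{0\le k<Nn}H(s_{n+k+1}\mid\mathscr G_k)\ge cn-O(\log n).$$
Given $\mathscr G_k$, the letter $s_{n+k+1}$ takes at most two values. So we can choose $k=k(n)\ge\sqrt n$ for which the summand is bounded away from $0$. Take two copies of the stationary process which coincide on $\mathscr G_k$ and are conditionally independent given $\mathscr G_k$. We mark the second copy with hats. There is $\eta>0$ such that, for large $n$,
\begin{equation}\label{split}
\PP(s_{n+k+1}\ne\hat s_{n+k+1})\ge3\eta .
\end{equation}

{\bf Step 2}: The two paths differ by a small projective map. Fix an integer $r$ and put
$$t:=n+k-r,\qquad w:=s_1^t,\qquad\hat w:=\hat s_1^{\,t},\qquad u:=g_{\hat w}\circ g_w^{-1}.$$
The copies share $x_0$ and $y_0$, so $u(x_t)=\hat x_t$ and $u(y_t)=\hat y_t$. They also share $\Delta$ and the word $s_{n+1}^t$. Applying \eqref{mobius} to this word gives, when $\hat x_n\neq y_n$,
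$$u'(x_t)=\rho\;\frac{\sin^2(\hat x_t-y_t)}{\sin^2(x_t-y_t)}\cdot\frac{\sin^2(x_n-y_n)}{\sin^2(\hat x_n-y_n)},\qquad e^{-1/n}\le\rho\le e^{1/n}.$$

As $n\to\infty$, $\hat x_n-x_n\to0$ in probability, since both points lie in $C_{s_{n+1}^{n+k}}$. A measurable function of the past letters can be approximated in probability by functions of finitely many of them. At time $t$, the copies have the same law and share their last $k-r$ letters. Hence the distance between $(y_t,\mu_t,J_t)$ and $(\hat y_t,\hat\mu_t,\hat J_t)$ tends to $0$ in probability, where measures carry the weak topology and intervals the Hausdorff distance. Finally, $|\hat x_t-x_t|\le|C_{s_{t+1}^{t+r}}|$, which is small in probability for large $r$, uniformly in $n$.

The law of $x_j-y_j$ does not depend on $j$ and has no atom at $0$. A projective map depends continuously on its values at two distinct points and its derivative at one of them. So, given a small $\varepsilon>0$, we can fix $r$ such that $\PP(\|u-\id\|_\infty>\varepsilon)<\eta$ for large $n$.

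On the event in \eqref{split}, the segment joining $x_t$ and $\hat x_t$ contains an endpoint of some $C_v$ with $|v|=r+1$. There are finitely many such endpoints, and $\nu$ has no atom. Hence there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{small}
\PP\bigl(\delta\le\|u-\id\|_\infty\le\varepsilon\bigr)\ge\eta .
\end{equation}

{\bf Step 3}: Passing to the limit. Consider the quadruples $(\mu,J,\hat\mu,\hat J)$, made of two probability measures and two compact intervals of $X$. Let $\mathscr C$ be the set of those for which some projective map $u$ with $\delta\le\|u-\id\|_\infty\le\varepsilon$ satisfies
\begin{equation}\label{prop}
\mu(\varphi\circ u)\,\hat\mu(\psi)=\mu(\psi\circ u)\,\hat\mu(\varphi)
\end{equation}
for all continuous $\varphi,\psi$ with compact support in the interior of $u(J)\cap\hat J$. Since $u$ ranges over a compact set, $\mathscr C$ is closed.

The law $\nu_w$ of $x_t$ given $w$ is proportional to $(g_w)_*\nu$ on the interior of $J_w$, and similarly for $\hat w$. So by \eqref{small}, $(\nu_w,J_w,\nu_{\hat w},J_{\hat w})$ lies in $\mathscr C$ with probability at least $\eta$. By stationarity and martingale convergence, the distance between $(\nu_w,J_w)$ and $(\mu_t,J_t)$ tends to $0$ in probability, and the same holds for the second copy. With Step~2, this shows that the quadruple converges in law to $(\mu_0,J_0,\mu_0,J_0)$. The latter thus lies in $\mathscr C$ with probability at least $\eta$.

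Let $\varepsilon\to0$. With probability at least $\eta$, there are projective maps $u_i\ne\id$ tending to $\id$ which satisfy \eqref{prop} for $(\mu_0,J_0,\mu_0,J_0)$. Write $u_i=\exp(t_iV_i)$, where $t_i\to0$ and, along a subsequence, $V_i$ converges to a nonzero projective vector field $V$. Take smooth $\varphi,\psi$ with compact support in the interior of $J_0$. Subtract $\mu_0(\varphi)\mu_0(\psi)$ from both sides of \eqref{prop} and divide by $t_i$. In the limit,
$$\mu_0(V\varphi')\,\mu_0(\psi)=\mu_0(V\psi')\,\mu_0(\varphi).$$
Fixing $\psi$ with $\mu_0(\psi)>0$, we see that the distribution $(V\mu_0)'$ is a constant multiple of $\mu_0$ in the interior of $J_0$. So $\mu_0$ has a smooth density there, away from the at most two zeros of $V$. As it has no atom, it is absolutely continuous. This happens with positive probability, which contradicts the singularity of $\nu=\EE\mu_0$.
\end{proof}

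\subsection{The algebraic case}

\begin{lemma}\label{algebraic}
Suppose that $\lambda$ is algebraic but is not an algebraic integer. There are $K,c>0$ such that, for large $n$, $P^n(x,I)\le e^{-cn}$ for every $x$ and every interval $I$ of length $2e^{-Kn}$.
\end{lemma}

\begin{proof}
By Section~\ref{coding}, it is enough to show that, for each arc of $\TT$ of length $2e^{-Kn}$, the set $\mathscr V$ of linear words of length $n$ which send $x$ into this arc has $O(n)$ elements.

For $v,\hat v\in\mathscr V$, the quadratic form $e\mapsto\det(ev,e\hat v)$ has modulus at most $e^{(C-K)n}$ at $e(x)$. Its coefficients are integer polynomials in $\lambda$, of degree at most $2n$ and with coefficients bounded by $e^{Cn}$. If the form is nonzero, its zeros on the complex projective line therefore have bounded degree and logarithmic Weil height $O(n)$. By Liouville's inequality \cite[Section 1.5]{BG}, a nonzero form has a coefficient of modulus at least $e^{-Cn}$, and distinct zeros of such forms are at spherical distance at least $e^{-Cn}$. Each nonzero form thus has a zero within $e^{(C-K/2)n}$ of $x$. These constants $C$ do not depend on $K$. For large $K$, all the forms have a common algebraic zero. In other words, all words of $\mathscr V$ send some $\xi_0\in\overline{\mathbb Q}\cup\{\infty\}$ to the same point.

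Choose a non-Archimedean absolute value on $\overline{\mathbb Q}$ with $|\lambda|>1$; we use it until the end of the proof. Each word defines an orbit $\xi_j=\lambda+\epsilon_j/\xi_{j-1}$, with $\epsilon_j=\pm1$. Both maps send $O:=\{|\xi|\ge1\}\cup\{\infty\}$ into $\{|\xi|=|\lambda|\}$. Two orbits lying in the latter set satisfy
$$|\xi_{j+1}-\hat\xi_{j+1}|\le|\lambda|^{-2}\max\bigl(|\xi_j-\hat\xi_j|,|2\lambda|\bigr).$$
So there is $j_0$, depending only on $\lambda$, such that after $j_0$ steps in $O$ we always have $|\xi_j-\hat\xi_j|<|2\lambda|$. Then $\xi_j\ne-\hat\xi_j$, and consequently
\begin{equation}\label{back}
\xi_{j+1}=\hat\xi_{j+1}\ \Longrightarrow\ \xi_j=\hat\xi_j\ \text{ and }\ \epsilon_{j+1}=\hat\epsilon_{j+1}.
\end{equation}

Consider two words of $\mathscr V$ whose orbits first enter $O$ at the same time $k$, with $k:=n+1$ if they never do. Since $\xi_n=\hat\xi_n$, \eqref{back} shows that their letters of index $j>k+j_0$ agree. For $j<k$, the points $\zeta_j:=\lambda-\xi_j$ lie in $O$ and satisfy $\zeta_{j-1}=\lambda+\epsilon_j/\zeta_j$. Read backwards, they form an orbit of the same kind. Since $\zeta_0=\hat\zeta_0$, \eqref{back} shows that the letters of index $j<k-j_0$ agree as well. Hence $\mathscr V$ has at most $(n+2)2^{2j_0+1}$ elements.
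\end{proof}

By the lemma, no measure clusters. Proposition~\ref{cluster} and \eqref{breiman} give \eqref{limit} for all initial values. By the Markov property, the probability that $x_n$ is within $e^{-K\ell}$ of $\{0,\pi/2\}$ is at most $2e^{-c\ell}$, for $\ell$ large and $n\ge\ell$. So $\log Q$ is integrable for every stationary measure. Taking $\ell=\lfloor\sqrt n\rfloor$, we also get $\log(\tF_{n+1}/\tF_n)=o(n)$ a.s. This proves the algebraic case of Theorem~\ref{all}.

\subsection{The generic case}

The case $\tg_{p,\lambda}>0$ is contained in Theorem~\ref{main}, so we assume $\chi_->0$. Set $\kappa:=\chi_-/16$. For some $N$ we have $\EE_x\log D_N\ge8\kappa N$ for all $x$. Otherwise, a limit of Ces\`aro averages would be a stationary measure with exponent at most $8\kappa$. By Azuma's inequality,
\begin{equation}\label{LD}
\sup_x\PP_x(D_n\le e^{4\kappa n})\le Ce^{-cn}.
\end{equation}

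We now differentiate with respect to $\lambda$, keeping the word fixed. Set $T_w(x):=\partial_\lambda g_w(x)/g_w'(x)$ and $T_n:=T_{s_1^n}(x_0)$. For a single letter, $\partial_\lambda g_s=\pm\cos^2g_s$. Hence $|T_n-T_{n-1}|\le1/D_n$, and $|T_n|\le S:=\sum_{j\ge1}1/D_j$. If $D_j>e^{4\kappa j}$ for all $j\ge\ell$, then $S\le e^{C\ell}$. So \eqref{LD} gives
\begin{equation}\label{tail}
\sup_x\PP_x(S>A)\le CA^{-c}.
\end{equation}

\begin{lemma}\label{transversal}
For all $x\in X$ and $\theta\in\RR$, we have $\PP_x(|\theta+T_n|<e^{-\kappa n})\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Set $\theta_n:=g'_{s_1^n}(x_0)(\theta+T_n)$, so that $\theta_n=g'_{s_n}(x_{n-1})\theta_{n-1}+\partial_\lambda g_{s_n}(x_{n-1})$. Then $(x_n,\theta_n)$ is a Markov chain, and $Y_n:=\log(1+|\theta_n|)$ has bounded increments. We claim that $\EE[Y_N-Y_0]\ge1$ for some $N$ and all initial states.

Suppose first that $|\theta|\ge A$. If $A$ and $N$ are large, \eqref{LD} and \eqref{tail} show that $|\theta_N|\ge e^{4\kappa N}|\theta|/2$ with probability as close to $1$ as we wish. So we can fix $A$ such that $\EE[Y_N-Y_0]\ge2\kappa N$ for all large $N$.

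Suppose now that $|\theta|<A$. With probability at least $\min(p,1-p)^\ell$, the linear word starts with $L^\ell$. The derivatives of the iterates of $g_L$ lie between two positive constants, and $g_L$ does not fix $\pi/2$. Hence, for $\ell\geq2$,
$$\partial_\lambda g_L^\ell(x)=\sum_{j=1}^\ell(g_L^{\ell-j})'(g_L^jx)\,\cos^2(g_L^jx)\ge c\ell .$$
On this event, $|\theta_\ell|\ge c\ell-CA\ge A$ for a suitable fixed $\ell$. Since $Y_N\ge0$, the first case gives $\EE[Y_N-Y_0]\ge c(N-\ell)-\log(1+A)$. The claim follows.

By Azuma's inequality, there is $\beta>0$ such that $\PP(|\theta_j|\le2e^{\beta j})\le Ce^{-cj}$. For $j\le n$,
$$D_j|\theta+T_n|\ge|\theta_j|-\sum_{i>j}D_j/D_i .$$
By \eqref{tail} and the Markov property, the last sum exceeds $e^{\beta j}$ with probability at most $Ce^{-cj}$. Outside these two events, $|\theta+T_n|\ge1/D_j\ge e^{-Cj}$. Take for $j$ a small constant multiple of $n$.
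\end{proof}

\subsubsection*{The set $\mathscr E$}
For two words $w,\hat w$ of the same length, define the polynomial
$$P_{w,\hat w}(t,\lambda):=\det\bigl((1-t^2,2t)\,w,\ (1-t^2,2t)\,\hat w\bigr).$$
Its degree is $O(|w|)$. With $t=\tan(x/2)$, it is locally the product of $\sin(g_w-g_{\hat w})$ and a smooth nonvanishing factor. For integers $n,K\geq1$, let $E_{n,K}$ be the set of numbers within $e^{-Kn}$ of the second coordinate of a point $(t,\lambda)\in\RR^2$ of one of the following types, all words having length $n$.
\begin{itemize}
\item Type 1: $0\le t\le1$, $P_{w,\hat w}=0$ and $|\partial_tP_{w,\hat w}|<10e^{-Kn}|\partial_\lambda P_{w,\hat w}|$.
\item Type 2: a common zero of $P_{w,\hat w}$ and $P_{ww_1,w\hat w_1}$ at which their Jacobian is nonzero.
\end{itemize}
For given words, B\'ezout's theorem allows $O(n^2)$ points of type 2. The points of type 1 form a planar set defined by a bounded number of polynomial conditions of degree $O(n)$. Such a set has $n^{O(1)}$ connected components \cite[Chapter 7]{BPR}. Each component is the graph of a function of $t$ with slope less than $10e^{-Kn}$ in modulus. So $E_{n,K}$ is covered by $81^nn^{O(1)}$ intervals of length $12e^{-Kn}$.

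Let $B$ be an absolute constant such that $e^{Bn}$ bounds the first and second derivatives of $g_w$ in $(x,\lambda)\in\TT\times[-1,3]$, whenever $|w|\le2n$. The covering above shows that
$$\mathscr E:=\ ]0,2[\ \cap\bigcap_{K>3B}\ \liminf_{n\to\infty}E_{n,K}$$
has Hausdorff dimension zero. By Proposition~\ref{cluster}, the next lemma completes the proof of Theorem~\ref{all}.

\begin{lemma}
If $\chi_->0$ and some ergodic stationary measure clusters, then $\lambda\in\mathscr E$.
\end{lemma}

\begin{proof}
Fix integers $K>3B$ and $k>K/\kappa$. For words $w,\hat w$ of length $n$ and a point $x$, write $d:=g'_w(x)$, $T:=T_w(x)$, and similarly $\hat d,\hat T$. Put $G:=g_w-g_{\hat w}$. Call the pair \emph{good at $x$} if
$$|G(x)|\le e^{-3Kn},\qquad|d|,|\hat d|\ge e^{4\kappa n},\qquad|T|,|\hat T|\le e^{\kappa n},\qquad|T-\hat T|\ge e^{-\kappa n}.$$
Given $x$ and $w$, the paths $\hat w$ from $x$ which violate one of the conditions on $\hat d,\hat T$ have total probability at most $Ce^{-cn}$, by \eqref{LD}, \eqref{tail} and Lemma~\ref{transversal}. As the measure clusters, $s_1^n$ is the first word of a good pair at $x_0$ with probability tending to $1$. By stationarity, for all large $n$ there is a trajectory along which each block $w_i:=s_{in+1}^{in+n}$, $0\le i\le k$, belongs to a good pair $(w_i,\hat w_i)$ at $x_{in}$.

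For a good pair, consider the vector of the $(x,\lambda)$-plane
$$V:=(\partial_\lambda G,-\partial_xG)=(dT-\hat d\hat T,\ \hat d-d).$$
Its scalar product with $(1,T)$ is $\hat d(T-\hat T)$. Hence, for large $n$,
$$1\le\|V\|\le4e^{\kappa n}\max(|d|,|\hat d|).$$
The differential of $\Psi:(x,\lambda)\mapsto(g_w(x),\lambda)$ sends $V$ to $V^+:=(d\hat d(T-\hat T),\hat d-d)$, and $\|V^+\|\ge e^{2\kappa n}\|V\|/4$. Let $\sigma$ denote the absolute sine of the angle with the $x$-axis. Since $V$ and $V^+$ have the same second coordinate, $\sigma(V^+)\le4e^{-2\kappa n}\sigma(V)$. We attach the index $i$ to the objects associated with the $i$-th pair.

\begin{itemize}
\item Case 1: $\sigma(V_i)\le e^{-Kn}$ for some $i$. Then $|\partial_\lambda G_i|\ge1/2$ and $|\partial_xG_i|\le2e^{-Kn}|\partial_\lambda G_i|$. Moving $\lambda$ by at most $4e^{-3Kn}$ changes the gradient by $O(e^{(B-3K)n})$. Such a move therefore reaches a zero of $G_i$ at which $|\partial_xG_i|<5e^{-Kn}|\partial_\lambda G_i|$. As $dx/dt\le2$, this is a point of type 1.

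\item Case 2: $\sigma(V_i)>e^{-Kn}$ for all $i$. Since $k\kappa>K$, some $i<k$ satisfies $\sigma(V_{i+1})\ge e^{-\kappa n}\sigma(V_i)$, and then $\sigma(V_i^+)\le\sigma(V_{i+1})/2$. At $(x_{in},\lambda)$, the Jacobian of $\Phi:=(G_i,G_{i+1}\circ\Psi_i)$ has modulus
$$|\det(V_i^+,V_{i+1})|\ge\sigma(V_{i+1})-\sigma(V_i^+)\ge e^{-Kn}/2 .$$
At this point $\|\Phi\|\le2e^{-3Kn}$ and $\|(D\Phi)^{-1}\|\le Ce^{(K+B)n}$, while $\|D^2\Phi\|\le Ce^{Bn}$ everywhere. As $K>3B$, the product $\|\Phi\|\,\|(D\Phi)^{-1}\|^2\sup\|D^2\Phi\|$ tends to $0$. By the Newton--Kantorovich theorem, $\Phi$ has a nondegenerate zero within $Ce^{(B-2K)n}$. This is a point of type 2.
\end{itemize}
In both cases, $\lambda\in E_{n,K}$ for all large $n$.
\end{proof}

\section{Variation properties of the Lyapunov exponent}\label{S5}

This section proves Theorem~\ref{sign}.

\subsection{Continuity}
Let $p_j\to p$. Lemma~\ref{typical} provides, for each $p_j$, a stationary measure $\nu_j$ and a lift $m_j$ with $h(m_j)\ge\chi(\nu_j)$. The space $\Omega$ does not depend on $p$, and the entropy of a finite-valued process is upper semicontinuous. So every limit point of $(m_j)$ has the same property for $p$. By Lemma~\ref{lift}, $\tg_{p_j,\lambda}\to\tg_{p,\lambda}$.

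\subsection{Growth for $p\ge1/2$}
If $p=1/2$, the letters of the linear word are i.i.d. The group they generate is unbounded and has no finite orbit in $\TT$, by the proof of Lemma~\ref{minimal}. Furstenberg's theorem \cite[Chapter II]{BL} gives $\tg_{1/2,\lambda}>0$.

Let $p>1/2$. Apart from finitely many exceptions, a point of $X$ has one preimage through $\bL$, and another through $R$ if $Q>\lambda$, or through $L$ if $Q<\lambda$. The total weight of these preimages is $1$ in the first case and $2(1-p)<1$ in the second. So, for almost every $z$, $\sum_{|w|=n}p_w\mathbf 1_{J_w}(z)$ is the probability of surviving $n$ steps for a backward chain, which is killed with probability $2p-1$ at each visit to $\{Q<\lambda\}$. By Lemma~\ref{minimal}, this probability is at most $Ce^{-cn}$. Therefore
$$\int_X\EE_x[D_n]\,dx=\sum_{|w|=n}p_w|J_w|\le Ce^{-cn},$$
and the Borel--Cantelli lemma gives $\chi_*<0$.

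\subsection{Small values of $p$}
The positive definite form $q(a,b):=a^2-\lambda ab+b^2$ is invariant under $L$, and
$$q\bigl((a,b)\bL\bigr)=q(a,b)-2\lambda b(a-\lambda b).$$
So a minus sign never increases $q$ (this was observed geometrically in \cite{JRR2}), and it decreases $q$ when $0<Q<1/\lambda$.

Take $p=0$ for a moment. By the above, an $f_-$-invariant measure has $\chi>0$ unless almost all its orbits avoid $\{0<Q<1/\lambda\}$. Such an orbit is an orbit of $g_L$ which stays in $X$. Write $\lambda=2\cos\vartheta$ and $Q=\sin(t+\vartheta)/\sin t$. Then $g_L$ becomes $t\mapsto t+\vartheta$ modulo $\pi$, and $\TT\setminus X$ becomes the arc $]-\vartheta,0[$. An orbit avoiding this arc is finite. Its spacing $\pi/k$ divides $\vartheta$ and is at least $\vartheta$, so $\vartheta=\pi/k$.

Thus, if $\lambda$ is not a Hecke value, all $f_-$-invariant measures have $\chi>0$. Limit points of stationary measures as $p\to0$ are $f_-$-invariant. Hence $\chi_->0$, that is $\tg_{p,\lambda}<0$, for all small $p$.

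Now let $\lambda=\lambda_k$ and $p\le1/k$. There is a.s.\ a bounded subsequence \cite[Theorem 1.2]{JRR2}, formed by the times at which the reduced word contains no $R$. At these times the pair of current terms belongs to the orbit with minus signs only, which is bounded. So $\tg_{p,\lambda}\le0$. On the other hand, our three matrices belong to the Hecke group extended by $\mathrm{diag}(1,-1)$, which is discrete. It contains a unipotent matrix $U\neq\mathrm{Id}$ fixing $(0,1)$. If $\tg_{p,\lambda}$ were negative, Theorem~\ref{main} would give words $w_n$ with $(0,1)w_n\to0$. Then $w_n^{-1}Uw_n\to\mathrm{Id}$, contradicting discreteness.

\begin{remark}\label{hecke}
Let $\lambda=\lambda_k$ and $p<1/k$, and let $\tF_2/\tF_1$ be the solution $Q\in\,]0,1[$ of $Q=1/Q-\lambda$. The subsequence above has density $1-kp$ \cite{JRR2}, and it is geometric with ratio $Q$. So \eqref{limit} fails for these initial values.
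\end{remark}

\subsection{Small multipliers}
Fix $\beta\ge1$, set $p:=(1-\beta\lambda)/2$, and let $\lambda\to0$ along a sequence for which $\nu_{p,\lambda}$ converges to some $\nu_0$. This limit is invariant under $(a,b)\mapsto(b,a)$.

Let $U$ be smooth on $\RR^2\setminus\{0\}$, symmetric, and even in each variable. Assume that $U(ta,tb)=U(a,b)+\epsilon\log t$ for $t>0$, with $\epsilon\in\{0,1\}$. Under $\nu_{p,\lambda}$, the mean increment of $U$ in one step is $\epsilon\,\tg_{p,\lambda}$. Starting from $(a,b)$, this mean increment is
$$\EE\,U(a\pm\lambda b,b)-U(a,b)=\lambda^2\bigl(\tfrac12b^2\partial_a^2U-\beta b\,\partial_aU\bigr)+O(\lambda^3).$$
Using the symmetry of $\nu_0$, we obtain
$$\frac{4\epsilon\,\tg_{p,\lambda}}{\lambda^2}\longrightarrow\int\mathscr LU\,d\nu_0,\qquad\mathscr L:=b^2\partial_a^2+a^2\partial_b^2-2\beta(b\,\partial_a+a\,\partial_b).$$
With $r:=\sqrt{a^2+b^2}$ and $z:=2ab/r^2\in[0,1]$, a direct computation gives
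\begin{align*}
\mathscr L\log r&=1-z^2-2\beta z,\\
\mathscr Lz^2&=8-24z^2+12z^4-8\beta z(1-z^2),\\
\mathscr Lz^4&=48z^2(1-z^2)^2-8z^6-16\beta z^3(1-z^2).
\end{align*}

Take first $\beta=8$. Since $9z^2-16z^3\le27/64$,
$$\mathscr L\bigl(\log r-\tfrac14z^2-\tfrac18z^4\bigr)=-1-z^2+9z^4-5z^6-16z^5\le-1-\tfrac12z^2 .$$
As $\int\mathscr Lz^2\,d\nu_0=0$, the measure $\nu_0$ is not carried by $\{z=0\}$. Therefore
\begin{equation}\label{upper}
\limsup_{\lambda\to0}\ 4\lambda^{-2}\,\tg_{1/2-4\lambda,\lambda}<-1 .
\end{equation}

For general $\beta$, put $I_j:=\int z^j(1-z^2)\,d\nu_0$. From $\int\mathscr Lz^4\,d\nu_0=0$ and H\"older's inequality,
$$16\beta I_3+8\int z^6\,d\nu_0\le48I_2\le48I_3^{2/3}.$$
Hence $I_3\le27/\beta^3$ and $\int z^6d\nu_0\le54/\beta^2$. Since $z^3\le2z^3(1-z^2)+z^6$, we get $\int z^3d\nu_0\le108/\beta^2$. Now $\mathscr L(\log r-\frac14z^2)=-1+5z^2-3z^4-2\beta z^3\ge-1-2\beta z^3$, so that
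\begin{equation}\label{lower}
\liminf_{\lambda\to0}\ 4\lambda^{-2}\,\tg_{(1-\beta\lambda)/2,\lambda}\ge-1-216/\beta .
\end{equation}
Fix $\beta>8$ large enough. By \eqref{upper} and \eqref{lower}, for all small $\lambda$ the exponent at $p=1/2-4\lambda$ is negative, and it is smaller than the exponent at $(1-\beta\lambda)/2$. As the exponent at $1/2$ is positive, Theorem~\ref{sign} is proved.

\section{Further developments and open questions}

\subsection{The remaining initial values}
The function $\chi_+-\chi_-$ is upper semicontinuous in $(p,\lambda)$, and it vanishes for all rational $\lambda\ne1$. So for $\lambda$ in a dense $G_\delta$ set, \eqref{limit} holds for all $p$ and all initial values.

We have not been able to prove this for every transcendental $\lambda$. It would suffice to exclude clustering without a Diophantine assumption. This resembles the exact overlaps conjecture, recently settled on the line \cite{KK,OA}, but our letters are not independent. Nor do we know whether an algebraic integer other than $\lambda_k$ can behave as in Remark~\ref{hecke}.

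\subsection{The critical probability}
If $\lambda$ is not a Hecke value, Theorem~\ref{sign} shows that the exponent changes sign in $]0,1/2[$. Does it vanish only once? Since monotonicity fails, the comparison of paths used in \cite{JRR1} cannot answer this. Is the exponent positive whenever $p>\frac1\pi\arccos(\lambda/2)$, as it is for the Hecke values?

\subsection{Explicit measures}
Unlike the measures of \cite{JRR1,JRR2}, the measure $\nu_{p,\lambda}$ is not given here in closed form. Are there other multipliers $\lambda<2$ for which it can be?

\end{document}
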